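\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathcal{Z}}
\DeclareMathOperator{\sym}{sym}

\title{\bf A Short Proof of the Poisson Multiplication Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cristofaro and Peccati (2025) characterized the square-integrability of a product of $m\geq 2$ multiple Wiener--It\^o integrals on the Poisson space. Under a local integrability condition, they also expressed its chaos kernels as sums over partitions. We give a short proof of both results. Instead of estimating the product, we subtract its candidate chaos expansion and show that the remainder is constant. The kernels are identified by inclusion--exclusion and the Mecke formula. The proof uses no Poincar\'e inequality and no earlier product or diagram formula.
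\end{abstract}

\section{Introduction}

\subsection{Overview}

This note gives a short proof of the {\bf multiplication formula} of Cristofaro and Peccati \cite[Theorem 1.6]{CP}. Their theorem decides when a product of {\bf multiple Wiener--It\^o integrals} with respect to a {\bf Poisson measure} is square-integrable, and describes its chaos expansion. It addresses questions of Surgailis \cite{Sur} and extends the two-factor result of D\"obler and Peccati \cite{DP}.

With three or more factors, the product is not known in advance to have an expectation. In \cite{CP} this is handled by extending the {\bf $p$-Poincar\'e inequalities} of Trauthwein \cite{Tra} to non-integrable variables. We show that a qualitative fact is enough: {\em a functional that does not change when a point is added is constant}. This fact is insensitive to integrability, and it yields the square-integrability and the expansion in a single step.

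Throughout, $[n]:=\{1,\dots,n\}$, and $\sym(g)$ is the average of a function $g$ over all permutations of its arguments.

\subsection{The problem}

Let $\eta$ be a Poisson measure with $\sigma$-finite intensity $\mu$ on an arbitrary measurable space $(\Z,\mathscr Z)$. A {\bf functional} is a real-valued measurable function $G=G(\eta)$; no moments are assumed. Its {\bf add-one cost} is $D_xG:=G(\eta+\delta_x)-G(\eta)$. For $z\in\Z^q$ we put $D^{(q)}_z:=D_{z_1}\cdots D_{z_q}$, and $D^{(0)}$ is the identity. Let $L^2_s(\mu^k)$ be the space of symmetric functions in $L^2(\mu^k)$. The multiple integrals $I_k(g)$, $g\in L^2_s(\mu^k)$, form the $k$th {\bf Wiener chaos} $C_k$.

We fix $m\geq2$, integers $k_1,\dots,k_m\geq1$ and kernels $f_i\in L^2_s(\mu^{k_i})$, and set
\[
K:=k_1+\cdots+k_m,\qquad f:=f_1\otimes\cdots\otimes f_m,\qquad
F_i:=I_{k_i}(f_i),\qquad \Phi:=F_1\cdots F_m .
\]

\noindent{\bf Problem.} {\em Decide whether $\Phi\in L^2(\Prob)$ and, if so, compute its chaos kernels.}

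\subsection{Existing results and main contribution}

The answer is phrased in terms of partitions. Call the elements of $[K]$, which index the arguments of $f$, {\bf slots}. The $k_i$ slots belonging to $f_i$ form the $i$th {\bf row}. Let $\Pi$ be the set of partitions of $[K]$ in which no block contains two slots of the same row. For $\sigma\in\Pi$, let $\sigma_1$ be its set of singletons and $\sigma_{\geq2}:=\sigma\setminus\sigma_1$. Placing one variable $x_b$ in all the slots of each block $b$ turns $f$ into a function $f_\sigma$ of $(x_b)_{b\in\sigma}$.

For an injection $\beta:[q]\to\sigma$ and $z\in\Z^q$, define
\[
T_{\sigma,\beta}(z):=\int f_\sigma\Big|_{x_{\beta(1)}=z_1,\dots,x_{\beta(q)}=z_q}\ \prod_{b\in\sigma\setminus\beta([q])}\mu(dx_b)
\]
whenever the integral converges absolutely. If $A\subseteq\sigma_{\geq2}$ and $q=|A|+|\sigma_1|$, the function $H(\sigma,A;f_1,\dots,f_m)$ of \cite{CP} is the average of $T_{\sigma,\beta}$ over the $q!$ bijections $\beta:[q]\to A\cup\sigma_1$. The candidate kernels are
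\begin{equation}\label{e:h}
h_q:=\sum_{\substack{\sigma\in\Pi,\ A\subseteq\sigma_{\geq2}\\ |A|+|\sigma_1|=q}}H(\sigma,A;f_1,\dots,f_m)
=\frac1{q!}\sum_{\sigma\in\Pi}\ \sum_{\substack{\beta:[q]\to\sigma\ \text{injective}\\ \beta([q])\supseteq\sigma_1}}T_{\sigma,\beta}.
\end{equation}
In particular, $h_K=\sym(f)$, which always belongs to $L^2_s(\mu^K)$.

Surgailis \cite[Proposition 3.1]{Sur} proved that $\Phi$ is square-integrable, with kernels $h_q$, if every $H(\sigma,A;|f_1|,\dots,|f_m|)$ is square-integrable. For $m=2$, D\"obler and Peccati \cite[Theorem 2.2]{DP} showed that square-integrability of the sums $h_q$ is necessary and sufficient. The extension of this criterion to general $m$ involves a local assumption.

\begin{definition}
The kernels satisfy {\bf Condition (L)} if $f_i\in L^1(\mu^{k_i})$ for every $i$ and if, for every $\sigma\in\Pi$, every $b\in\sigma$ and $\mu$-a.e.\ value of $x_b$, the function $f_\sigma$ is integrable in its remaining variables.
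\end{definition}

By Fubini's theorem, (L) ensures that $T_{\sigma,\beta}$ is defined $\mu^q$-a.e.\ whenever $q\geq1$.

\begin{theorem}[Cristofaro and Peccati \cite{CP}]\label{t:main}
\

\noindent\underline{\bf Part I.} Conditions {\bf (i)} and {\bf (ii)} below are equivalent.
\begin{itemize}
\item[\bf (i)] $\Phi\in L^2(\Prob)$.
\item[\bf (ii)] For $1\leq q\leq K-1$, the variable $D^{(q)}_z\Phi$ is integrable for $\mu^q$-a.e.\ $z$, and the function $z\mapsto\E[D^{(q)}_z\Phi]$ belongs to $L^2(\mu^q)$.
\end{itemize}
When they hold, $\Phi\in C_0\oplus\cdots\oplus C_K$, and the $K$th kernel of $\Phi$ is $\sym(f)$.

\smallskip
\noindent\underline{\bf Part II.} Under Condition {\rm (L)}, they are also equivalent to
\begin{itemize}
\item[\bf (iii)] $h_q\in L^2(\mu^q)$ for $1\leq q\leq K-1$,
\end{itemize}
and they imply that $\Phi=\E[\Phi]+\sum_{q=1}^K I_q(h_q)$.
\end{theorem}

\begin{remark}[The hypothesis of Part II]
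\
\begin{enumerate}
\item In \cite{CP}, Part II is proved under {\bf Condition A-(loc)} \cite[Definition 4.8]{CP}, and (L) is the case $q=1$ of that condition. Indeed, this case asks that, for every non-empty $B\subseteq[m]$ and a.e.\ $x$, the kernels $f_i(x,\cdot)$, $i\in B$, and $f_i$, $i\notin B$, be integrable. It asks the same of their tensor product after identifying variables along any partition that never joins two variables of one kernel. The choice $B=\{j\}$ with $j\neq i$ gives $f_i\in L^1(\mu^{k_i})$. Taking for $B$ the set of rows met by $b$ gives the rest of (L). Thus A-(loc) implies (L).

\item The statement of \cite[Theorem 1.6]{CP} expresses the hypothesis by two requirements: the integrals in \eqref{e:h} exist a.e.\ for $q\geq1$, and the sections of the $f_i$ integrated there are in $L^1$. These are identified with A-(loc) in \cite[Remarks 1.7(4) and 4.9]{CP}, and we understand them in that sense. Taken word for word, they ask less. For instance, they are void when $m=2$ and $k_1=k_2=1$, whereas A-(loc) and \cite[Example 1.8(1)]{CP} require $f_1,f_2\in L^1(\mu)$. Neither the proof in \cite{CP} nor the present one covers this weaker reading.
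\end{enumerate}
\end{remark}

\begin{remark}[Relation to earlier proofs]
\
\begin{enumerate}
\item Computing the kernels of a product from its expected add-one costs is the strategy of \cite{DP,CP}. Both papers obtain square-integrability by iterating a Poincar\'e inequality. Our main simplification is to replace that step by Proposition \ref{p:sub}, which imitates the usual proof that a function with constant $K$th derivative is a polynomial. For square-integrable functionals, the underlying Lemma \ref{l:const} is contained in \cite[Proposition 4.1]{LP11}. Passing to a bounded function of the functional is a standard device, also used in \cite[Theorem 3.2]{CP}.

\item For Part II, \cite{CP} expands $D^{(q)}\Phi$ over words, applies the diagram formula of Last, Penrose, Schulte and Th\"ale \cite[Theorem 3.1]{LPST} to each term, and matches the resulting weighted double sum with \eqref{e:h}. Proposition \ref{p:mean} reaches \eqref{e:h} in one computation. The cancellation of singletons in that computation is borrowed from the proof in \cite{LPST}; we carry it out with the added points already in place.
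\end{enumerate}
\end{remark}

\subsection{Plan of the paper}

The standard facts we need are listed in Section \ref{s:prelim}. Section \ref{s:sub} contains the subtraction argument, and Section \ref{s:comb} computes the add-one costs of $\Phi$. The two are combined in Section \ref{s:end}.

\section{Preliminary notions}\label{s:prelim}

All our statements depend only on the law of $\eta$. We may therefore assume that $\eta=\sum_{n\in N}\delta_{X_n}$, with random points $X_n$ and a random, at most countable, set $N$ of {\bf labels} \cite[Corollary 3.7]{LP17}. The symbol $\sum^{\neq}$ denotes summation over tuples of distinct labels. Identities involving $z\in\Z^q$ are understood $\Prob\otimes\mu^q$-almost everywhere.

For $L\subseteq[q]$, write $z_L:=(z_l)_{l\in L}$ and $\eta_L:=\eta+\sum_{l\in L}\delta_{z_l}$. Adding the point $x$ is the operator $\mathrm{Id}+D_x$, and these operators commute. Hence, for any functional $G$,
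\begin{equation}\label{e:mob}
D^{(q)}_zG=\sum_{L\subseteq[q]}(-1)^{q-|L|}G(\eta_L),
\qquad
G(\eta_L)=\sum_{J\subseteq L}D^{(|J|)}_{z_J}G .
\end{equation}
In particular, $D^{(q)}_zG$ is jointly measurable and symmetric in $z$.

\medskip
\noindent{\bf The Mecke formula} \cite[Theorem 4.4]{LP17}. For measurable $u\geq0$,
\[
\E\sum\nolimits^{\neq}u(\eta,X_{n_1},\dots,X_{n_r})
=\int\E\,u(\eta+\delta_{x_1}+\cdots+\delta_{x_r},x_1,\dots,x_r)\,\mu^r(dx).
\]
We use two consequences.
\begin{itemize}
\item[(M1)] If $g\in L^1(\mu^r)$, then $\sum^{\neq}g(X_{n_1},\dots,X_{n_r})$ converges absolutely a.s., is integrable, and has mean $\int g\,d\mu^r$. For $r=0$, both the sum and the integral stand for the constant $g$.
\item[(M2)] A measurable property that holds a.s.\ for $\eta$ also holds a.s.\ for every $\eta_L$, for $\mu^q$-a.e.\ $z$. To see this, let $u$ be the indicator that the property fails.
\end{itemize}
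By (M2), a.s.\ equal functionals have a.e.\ equal add-one costs of every order.

\medskip
\noindent{\bf Multiple integrals} (see \cite{Last}). For $k\geq1$ and $g\in L^2_s(\mu^k)$, the variable $I_k(g)$ is centred with variance $k!\|g\|_2^2$, and $D_xI_k(g)=kI_{k-1}(g(x,\cdot))$, where $I_0(c)=c$. By iteration,
\begin{equation}\label{e:der}
D^{(q)}_zI_k(g)=\frac{k!}{(k-q)!}\,I_{k-q}(g(z,\cdot))\quad(q\leq k),
\qquad D^{(q)}_zI_k(g)=0\quad(q>k).
\end{equation}
If $g$ is also integrable, then $I_k(g)$ is a.s.\ given by its pathwise definition \cite[(12.12) and Proposition 12.9]{LP17}:
\begin{equation}\label{e:path}
I_k(g)=\sum_{J\subseteq[k]}(-1)^{k-|J|}\iint g(x)\,\eta^{(|J|)}(dx_J)\,\mu^{k-|J|}(dx_{[k]\setminus J}).
\end{equation}
Here integration against the factorial measure $\eta^{(r)}$ is the sum $\sum^{\neq}$ over $r$-tuples, and all terms converge absolutely by (M1). In words, each argument of $g$ either receives a point of $\eta$ or is integrated against $-\mu$, and no label is used twice.

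\medskip
\noindent{\bf The Last--Penrose formula} \cite[Theorem 1.3]{LP11}. Let $G$ be a square-integrable functional. For every $q\geq1$, the variable $D^{(q)}_zG$ is integrable for a.e.\ $z$, the function $g_q(z):=\E[D^{(q)}_zG]/q!$ belongs to $L^2_s(\mu^q)$, and
\begin{equation}\label{e:LP}
G=\E[G]+\sum_{q\geq1}I_q(g_q)\qquad\text{in }L^2(\Prob).
\end{equation}

\section{Functionals with vanishing add-one costs}\label{s:sub}

Neither statement in this section assumes that $G$ is integrable.

\begin{lemma}\label{l:const}
A functional $G$ with $D_xG=0$, $\Prob\otimes\mu$-a.e., is a.s.\ constant.
\end{lemma}

\begin{proof}
The bounded functional $G':=\arctan G$ also satisfies $D_xG'=0$. By (M2), $D^{(q)}G'=0$ for all $q\geq1$. So $G'$ is a.s.\ constant by \eqref{e:LP}, and hence so is $G$.
\end{proof}

\begin{proposition}\label{p:sub}
Let $G$ be a functional, and let $g_q\in L^2_s(\mu^q)$ for $1\leq q\leq K$. Suppose that $D^{(K)}_zG=K!\,g_K(z)$ and that, for $1\leq q<K$ and a.e.\ $z$, the variable $D^{(q)}_zG$ is integrable with mean $q!\,g_q(z)$. Then, for some constant $c$,
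\[
G=c+\sum_{q=1}^KI_q(g_q)\qquad\text{a.s.}
\]
\end{proposition}

\begin{proof}
Put $R:=G-\sum_{q=1}^KI_q(g_q)$. By \eqref{e:der}, and because multiple integrals of positive order are centred,
\[
D^{(K)}_zR=0\qquad\text{and}\qquad \E[D^{(q)}_zR]=0\quad(1\leq q<K).
\]
Suppose that $D^{(q+1)}R=0$ for some $1\leq q<K$. By Fubini's theorem, for a.e.\ $z\in\Z^q$ the functional $D^{(q)}_zR$ satisfies the assumption of Lemma \ref{l:const}. It is therefore a.s.\ equal to its mean, which is zero. Descending from $q=K-1$, we reach $D^{(1)}R=0$. One more application of the lemma shows that $R$ is constant.
\end{proof}

\section{Add-one costs of products}\label{s:comb}

Both computations below use the fact that $D^{(q)}_z$ retains exactly the terms involving all of $z_1,\dots,z_q$. Precisely, let $(c_a)$ be an absolutely summable family, with a set $U(a)\subseteq[q]$ attached to each index. Then
\begin{equation}\label{e:sieve}
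G(\eta_L)=\sum_{a:\,U(a)\subseteq L}c_a\ \text{ for all }L\subseteq[q]
\qquad\Longrightarrow\qquad
D^{(q)}_zG=\sum_{a:\,U(a)=[q]}c_a .
\end{equation}
This follows from \eqref{e:mob}, since $\sum_{L:\,U\subseteq L\subseteq[q]}(-1)^{q-|L|}$ equals $1$ if $U=[q]$ and $0$ otherwise.

\subsection{The top order}

\begin{lemma}\label{l:top}
For arbitrary kernels $f_i\in L^2_s(\mu^{k_i})$, one has $D^{(K)}_z\Phi=K!\,\sym(f)(z)$.
\end{lemma}

\begin{proof}
Expand each $F_i(\eta_L)$ by the second identity in \eqref{e:mob}, multiply, and apply \eqref{e:sieve}:
\[
D^{(K)}_z\Phi=\sum_{J_1\cup\cdots\cup J_m=[K]}\ \prod_{i=1}^mD^{(|J_i|)}_{z_{J_i}}F_i .
\]
By \eqref{e:der}, a term vanishes unless $|J_i|\leq k_i$ for all $i$. Since $\sum_ik_i=K$, the sets $J_i$ are then disjoint with $|J_i|=k_i$, and the term equals $\prod_ik_i!\,f_i(z_{J_i})$. This is the sum of $f(z_{\pi(1)},\dots,z_{\pi(K)})$ over the permutations $\pi$ that map the $i$th row onto $J_i$ for every $i$. Each permutation of $[K]$ arises exactly once.
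\end{proof}

\subsection{Expectations under the local condition}

\begin{proposition}\label{p:mean}
Assume {\rm (L)} and let $1\leq q\leq K$. For $\mu^q$-a.e.\ $z$, the variable $D^{(q)}_z\Phi$ is integrable and $\E[D^{(q)}_z\Phi]=q!\,h_q(z)$.
\end{proposition}

\begin{proof}
Give the added points new labels $1',\dots,q'$, so that $X_{l'}:=z_l$. An {\bf assignment} is a map
\[
a:[K]\longrightarrow N\cup\{1',\dots,q'\}\cup\{*\}
\]
in which no value other than $*$ occurs twice in one row. Let $c_a$ be obtained from $f$ by placing $X_{a(j)}$ in each slot $j$ with $a(j)\neq*$, and integrating each starred slot against $-\mu$. Let $U(a)$ be the set of $l\in[q]$ such that $a$ takes the value $l'$.

By (M2), formula \eqref{e:path} for $F_i$ remains valid, with absolute convergence, at each $\eta_L$. Multiplying these $m$ formulae gives $\Phi(\eta_L)=\sum_{U(a)\subseteq L}c_a$. Hence, by \eqref{e:sieve},
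\begin{equation}\label{e:assign}
D^{(q)}_z\Phi=\sum_{a:\,U(a)=[q]}c_a .
\end{equation}
We sort the assignments in \eqref{e:assign} into finitely many {\bf types} $(\sigma,\beta,S)$:
\begin{itemize}
\item $\sigma\in\Pi$ groups the slots carrying the same label, each starred slot being a singleton;
\item $\beta:[q]\to\sigma$ is the injection sending $l$ to the block with label $l'$;
\item $S\subseteq\sigma_1\setminus\beta([q])$ is the set of starred singletons.
\end{itemize}
For any such triple, an assignment of that type is precisely a choice of distinct labels in $N$ for the remaining $r=|\sigma|-q-|S|$ blocks. The type therefore contributes
\[
(-1)^{|S|}\sum\nolimits^{\neq}g(X_{n_1},\dots,X_{n_r})
\]
to \eqref{e:assign}, where $g$ is obtained from $f_\sigma$ by setting $x_{\beta(l)}=z_l$ for $l\in[q]$ and integrating the variables in $S$ against $\mu$.

By (L) with $b=\beta(1)$ and Fubini's theorem, for a.e.\ $z$ we have $g\in L^1(\mu^r)$ and $\int g\,d\mu^r=T_{\sigma,\beta}(z)$, whatever $S$ is. By (M1), every contribution is integrable, and
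\[
\E[D^{(q)}_z\Phi]=\sum_{\sigma\in\Pi}\ \sum_{\beta}T_{\sigma,\beta}(z)\sum_{S\subseteq\sigma_1\setminus\beta([q])}(-1)^{|S|}.
\]
The innermost sum is $1$ if $\sigma_1\subseteq\beta([q])$ and $0$ otherwise. What remains is $q!\,h_q(z)$, by \eqref{e:h}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:end}

\noindent{\bf Part I.} The Last--Penrose formula shows that {\bf (i)} implies {\bf (ii)}. Conversely, assume {\bf (ii)}, and set
\[
g_q(z):=\frac1{q!}\E[D^{(q)}_z\Phi]\quad(1\leq q<K),\qquad g_K:=\sym(f).
\]
These functions are symmetric and square-integrable. By Lemma \ref{l:top}, Proposition \ref{p:sub} applies to $\Phi$ and gives
\begin{equation}\label{e:final}
\Phi=c+\sum_{q=1}^KI_q(g_q).
\end{equation}
This proves {\bf (i)} and the last assertion of Part I. Taking expectations gives $c=\E[\Phi]$.

\smallskip
\noindent{\bf Part II.} Under (L), Proposition \ref{p:mean} shows that the variables $D^{(q)}_z\Phi$ in {\bf (ii)} are integrable for a.e.\ $z$, and that $g_q=h_q$. Thus {\bf (ii)} and {\bf (iii)} are the same condition, and \eqref{e:final} is the stated expansion. \qed

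\begin{remark}[Finite sums of chaoses, and $p<2$]
The argument also recovers the more general criterion \cite[Theorem 5.1]{CP}.
\begin{enumerate}
\item Lemma \ref{l:top} only uses $D^{(k_i)}F_i=k_i!f_i$ and the vanishing of higher add-one costs. Part I therefore holds for any $F_i\in C_0\oplus\cdots\oplus C_{k_i}$ with $k_i$th kernel $f_i$.

\item For such factors, suppose that the expectations $g_q(z)=\E[D^{(q)}_z\Phi]/q!$ exist a.e.\ and belong to $L^p(\mu^q)$ for $1\leq q\leq K$, where $p\in[1,2]$. Then $\Phi\in L^p(\Prob)$. Indeed, \eqref{e:path} defines $I_k$ on integrable kernels. By (M1) these integrals are centred and satisfy $\E|I_k(g)|\leq2^k\|g\|_1$, and \eqref{e:assign} with a single row shows that they obey \eqref{e:der}. The proof of Proposition \ref{p:sub} thus works for symmetric kernels in $L^1+L^2$, a space containing $L^p$, and yields \eqref{e:final}. Finally, $I_q\circ\sym$ maps $L^p(\mu^q)$ into $L^p(\Prob)$, by Riesz--Thorin interpolation between $p=1$ and $p=2$.
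\end{enumerate}
\end{remark}

\end{document}
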